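\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Real representations of knot groups]{Knot groups without irreducible $SL_2(\mathbb{R})$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\ge 1$, we construct infinitely many prime knots of genus $g$ in the $3$-sphere whose groups have only abelian representations into $SL_2(\mathbb{R})$. This answers a question of Reid in the negative. We also show that the answer is positive for all non-trivial two-bridge knots.
\end{abstract}

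\maketitle

\section{Introduction}

A representation of a group into $SL_2(\mathbb{C})$, or into one of its subgroups, is called \textit{irreducible\/} if its image preserves no line in $\mathbb{C}^2$.
Let $G(K)$ denote the group of a knot $K$ in $S^3$.
Kronheimer and Mrowka \cite{KM} proved that $G(K)$ has an irreducible representation into $SU(2)$ whenever $K$ is non-trivial.
Reid asked whether the same holds for the other real form $SL_2(\mathbb{R})$; see \cite[Section 1]{DR}.
Such representations are among the main sources of left-orderings for Dehn surgeries and cyclic branched covers.

The answer is known to be positive for many knots.
It is so if the Alexander polynomial has a simple root on the unit circle or on the positive real axis (see \cite{CD,Ga2}), and for two-bridge knots with non-zero signature, by Gordon's proof of Riley's conjecture \cite{Go}.
Dunfield and Rasmussen \cite{DR} settled the case of small knots whose Levine--Tristram signature function is not constant.
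Recently, Wang \cite{W} found arcs of irreducible real representations for several families of knots with essential Conway spheres.
Among closed manifolds, there are hyperbolic homology spheres without non-trivial $PSL_2(\mathbb{R})$-representations (\cite{Ga1}), but to our knowledge no analogous example was known among knots.

Our aim is to show that the answer to Reid's question is negative.

\begin{theorem}\label{thm:main}
For every integer $g\ge 1$, there are infinitely many prime knots $K$ of genus $g$ in $S^3$ such that every homomorphism from $G(K)$ to $GL_2(\mathbb{R})$ or to $PGL_2(\mathbb{R})$ has cyclic image.
In particular, $G(K)$ has no irreducible representation into $SL_2(\mathbb{R})$.
\end{theorem}

The simplest of our examples is obtained from the Borromean rings by splicing the knot $7_7$ to one component and its mirror image to another.
The third component becomes the desired knot.

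The usual way to order the fundamental group of a surgered manifold by real representations is to map it to the universal covering group $\widetilde{SL_2(\mathbb{R})}$.
For our knots, this fails at every non-zero slope.

\begin{corollary}\label{cor:surgery}
Let $K$ be as in Theorem \ref{thm:main}, and let $Y$ be obtained by $p/q$-surgery on $K$, where $p\ne 0$.
Then every homomorphism $\pi_1(Y)\to\widetilde{SL_2(\mathbb{R})}$ is trivial.
\end{corollary}

Our examples are satellite knots, and we do not know whether there is a hyperbolic one.
There is none among two-bridge knots, whatever the signature and the Alexander polynomial may be.

\begin{theorem}\label{thm:twobridge}
Let $K$ be a non-trivial two-bridge knot.
For every sufficiently large real number $\tau$, there is an irreducible representation $G(K)\to SL_2(\mathbb{R})$ which sends a meridian to a matrix of trace $\tau$.
\end{theorem}

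The method comes from the work of Hakamata and Teragaito \cite{HT} on twist knots.
They locate real solutions of Riley's equation, express the eigenvalue of the longitude as a simple rational function, and read off which slopes are killed.
We turn this procedure into an obstruction.
In Sections \ref{sec:group}--\ref{sec:longitude}, we examine \textit{all\/} non-abelian real representations for $7_7$, and find that the peripheral subgroup is always hyperbolic and that the slope always has the same sign.
On the other hand, the Borromean rings force the slopes on two of their components to have the same sign.
This is a form of the tangent rule, which is known from the study of Borromean cone-manifolds (\cite{HLM,M}).
Comparing peripheral data across the tori of a splice is a familiar technique for $SU(2)$, where Zentner \cite{Z} used it to produce representations.
For Theorem \ref{thm:twobridge}, we look for real solutions near the roots of Chebyshev polynomials, in the spirit of \cite{HT}.
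These solutions tend to ideal points of the kind classified over $\mathbb{C}$ by Ohtsuki \cite{O}, and the point is to choose one near which the representations are real.

\section{Knot group and representations}\label{sec:group}

Let $J$ be the plat closure of the $4$-braid
$\sigma_2\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_2$.
This is the two-bridge knot with fraction $13/21$, which is the hyperbolic knot $7_7$, up to mirror image.
Its Alexander polynomial is
\begin{equation}\label{eq:alex}
t^2-5t+9-5t^{-1}+t^{-2}=(t+t^{-1})^2-5(t+t^{-1})+7.
\end{equation}

\begin{lemma}\label{lem:group}
The group $G(J)$ is generated by meridians $x_1,\dots,x_7$, subject to the relations
\begin{gather*}
x_4=x_2x_1x_2^{-1},\quad x_7=x_5^{-1}x_4x_5,\quad x_5=x_6x_7x_6^{-1},\quad x_2=x_3^{-1}x_5x_3,\\
x_3=x_1x_2x_1^{-1},\quad x_6=x_4^{-1}x_3x_4,\quad x_1=x_7x_6x_7^{-1}.
\end{gather*}
The longitude which commutes with $x_1$ is
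\[
\lambda=x_1^{-1}\cdot x_7x_4^{-1}x_1x_3^{-1}x_6x_5^{-1}x_2 .
\]
Each of the pairs $\{x_1,x_2\}$ and $\{x_6,x_7\}$ generates $G(J)$.
\end{lemma}

\begin{proof}
Draw the braid downward, so that at each crossing the strand moving into the second position passes over.
Let $x_i$ be the Wirtinger generator of the over-arc at the $i$-th crossing.
Starting downward on $x_1$, we traverse the arcs in the order $x_1,x_4,x_7,x_5,x_2,x_3,x_6$.
In doing so, we pass under $x_2,x_5,x_6,x_3,x_1,x_4,x_7$, at crossings with signs $+,-,+,-,+,-,+$.
This gives the relations and the longitude.
The relations express $x_3,x_4,x_5,x_6,x_7$ successively by $x_1,x_2$, and $x_1,x_5,x_4,x_3,x_2$ successively by $x_6,x_7$.
\end{proof}

\begin{lemma}\label{lem:irreducible}
Every non-abelian representation $G(J)\to SL_2(\mathbb{R})$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that it preserves a line in $\mathbb{C}^2$.
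The line is real, for otherwise its complex conjugate is a second invariant line, and the image is abelian.
Hence a meridian has a real eigenvalue $m$.
By the theorem of Burde and de Rham \cite{Bu,dR}, the square of an eigenvalue of the meridian under a non-abelian reducible representation is a root of the Alexander polynomial.
But (\ref{eq:alex}) is positive at $t=m^2$.
\end{proof}

The Riley polynomial of $J$ has degree ten.
Instead of using it, we will compare traces computed from the two ends of the plat.

\begin{lemma}\label{lem:trace}
Let $X,Y\in SL_2(\mathbb{C})$ have the same trace, and set
\[
k=(\tr X)^2-4,\quad s=\tr(XY^{-1})-2,\quad r=2-\tr(XY)=s-k,\quad u=s+1.
\]
Let $X'=YXY^{-1}$, $Y'=XYX^{-1}$ and $Y''=Y'Y(Y')^{-1}$. Then
\[
\tr(Y'Y^{-1})=2+rs,\quad \tr(Y'X')=2-ru^2,\quad \tr(X'(Y'')^{-1})=2+s(1+ru)^2 .
\]
\end{lemma}

\begin{proof}
The trace of any word in $X$ and $Y$ is a polynomial in $\tr X$ and $s$.
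Hence we may use Riley's matrices (\cite{R})
\begin{equation}\label{eq:riley}
X=\begin{pmatrix} m&1\\ 0&m^{-1}\end{pmatrix},\quad
Y=\begin{pmatrix} m&0\\ -s&m^{-1}\end{pmatrix}.
\end{equation}
Put $d=m-m^{-1}$, so that $d^2=k$. For
\[
U=Y^{-1}X=\begin{pmatrix}1&m^{-1}\\ sm&u\end{pmatrix},\quad
W=XY^{-1}X^{-1}Y=\begin{pmatrix}u^2-sm^2& m-um^{-1}\\ s(um^{-1}-m)&1-sm^{-2}\end{pmatrix},
\]
multiplication gives
\begin{gather*}
XY-YX=\begin{pmatrix}-s&-d\\ sd&s\end{pmatrix},\quad
UY-X^{-1}U=u\begin{pmatrix}d&1\\ -s&-d\end{pmatrix},\\
WX-YW=(1+ru)\begin{pmatrix}0&1\\ s&0\end{pmatrix}.
\end{gather*}
The three determinants are $-rs$, $ru^2$ and $-s(1+ru)^2$.
The three matrices in the statement are conjugate to $XYX^{-1}Y^{-1}$, $UYU^{-1}X$ and $WXW^{-1}Y^{-1}$, respectively.
Since $\tr(AB^{-1})=2-\det(A-B)$ for $A,B\in SL_2(\mathbb{C})$, the formulas follow.
\end{proof}

Let $\rho:G(J)\to SL_2(\mathbb{R})$ be a non-abelian representation.
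Let $k,s,r,u$ be the real numbers which Lemma \ref{lem:trace} associates to the pair $(\rho(x_1),\rho(x_2))$, and let $k,s',r',u'$ be those for $(\rho(x_6),\rho(x_7))$.
Thus
\begin{equation}\label{eq:k}
k=s-r=s'-r'.
\end{equation}

\begin{proposition}\label{prop:equations}
The numbers $r,s,r',s'$ are non-zero, and satisfy
\begin{align}
ru^2&=r'u'^2,\label{eq:a}\\
rs&=s'(1+r'u')^2,\label{eq:b}\\
r's'&=s(1+ru)^2.\label{eq:c}
\end{align}
\end{proposition}

\begin{proof}
Two matrices in $SL_2(\mathbb{C})$ have a common eigenvector if and only if their commutator has trace $2$.
Hence $rs\ne0$ and $r's'\ne 0$ by Lemmas \ref{lem:group}, \ref{lem:irreducible} and \ref{lem:trace}.

For the pair $(x_1,x_2)$, the elements $X',Y',Y''$ correspond to $x_4,x_3,x_5$.
So Lemma \ref{lem:trace} gives the traces of
$x_3x_2^{-1}$, $x_3x_4$ and $x_4x_5^{-1}$.
For the pair $(x_6,x_7)$, they correspond to $x_1,x_5,x_4$, and we obtain the traces of
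$x_5x_7^{-1}$, $x_5x_1$ and $x_1x_4^{-1}$.
The relations of Lemma \ref{lem:group} imply
\begin{gather*}
x_5x_1=x_3x_2x_3^{-1}x_1=x_3x_2x_1x_2^{-1}=x_3x_4,\\
x_1x_4^{-1}=x_1x_2x_1^{-1}x_2^{-1}=x_3x_2^{-1},\qquad
x_5x_7^{-1}=x_4^{-1}x_5.
\end{gather*}
Taking traces yields (\ref{eq:a}), (\ref{eq:b}) and (\ref{eq:c}), in this order.
\end{proof}

\section{Real solutions}\label{sec:real}

We keep the representation $\rho$, and solve the equations of Proposition \ref{prop:equations}.
Most cases are excluded by their signs.

\begin{lemma}\label{lem:sign}
We have $r<0$, $r'<0$, $ss'<0$ and $k>0$.
In particular, $\rho(x_1)$ is hyperbolic.
\end{lemma}

\begin{proof}
By (\ref{eq:b}) and (\ref{eq:c}), the numbers $r$, $r'$ and $ss'$ have the same sign.
Suppose that they are positive.

If $s,s'>0$, then $u,u'>1$, and the product of (\ref{eq:b}) and (\ref{eq:c}) gives
\[
rr'=(1+ru)^2(1+r'u')^2>rr',
\]
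a contradiction.
If $s,s'<0$, then $k<0$ by (\ref{eq:k}).
After a real conjugation, $X=\rho(x_1)$ is a rotation through some angle $\theta$.
For $Y=\rho(x_2)=(y_{ij})$, we have
\[
rs=-\det(XY-YX)=\bigl((y_{11}-y_{22})^2+(y_{12}+y_{21})^2\bigr)\sin^2\theta\ge 0.
\]
This contradicts $s<0<r$.

Thus $r$, $r'$ and $ss'$ are negative.
Since one of $s$ and $s'$ is positive, (\ref{eq:k}) shows $k>0$.
\end{proof}

Let $m$ be the eigenvalue of $\rho(x_1)$ with $|m|>1$.
Set $t=m^2>1$ and $T=t+t^{-1}=k+2$.

\begin{proposition}\label{prop:solution}
There is a real number $h$ with $0<h<1$ such that
\[
uu'=\frac1h,\qquad u+u'=T-h=\frac{1}{h(1-h)}.
\]
\end{proposition}

\begin{proof}
Let $y$ be the common value in (\ref{eq:a}).
By Lemma \ref{lem:sign}, $u\ne u'$ and one of $u,u'$ exceeds $1$.
Hence $y<0$ and $uu'\ne0$.
By (\ref{eq:k}),
\begin{equation}\label{eq:cubic}
k+1=u-\frac{y}{u^2}=u'-\frac{y}{u'^2}.
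\end{equation}
Subtracting and dividing by $u-u'$, we obtain
\begin{equation}\label{eq:first}
y(u+u')=-(uu')^2.
\end{equation}

Next, $k=s-r$ and $u=s+1$ give the identity
\[
rsu(1+ru)=rs+s(1+ru)^2-ru^2-k.
\]
By (\ref{eq:c}), the right side is $rs+r's'-y-k$.
In the same way, (\ref{eq:b}) shows that $r's'u'(1+r'u')$ has this value too.
Since
\[
rsu(1+ru)=y\Bigl(1+\frac{y-1}{u}-\frac{y}{u^2}\Bigr),
\]
and similarly for $r',s',u'$, it follows that
\[
(y-1)\Bigl(\frac1u-\frac1{u'}\Bigr)=y\Bigl(\frac1{u^2}-\frac1{u'^2}\Bigr).
\]
Together with (\ref{eq:first}), this gives $y-1=y(u+u')/(uu')=-uu'$.
Thus $uu'=1-y>1$.

Set $h=1/(uu')$.
Then $y=(h-1)/h$, and (\ref{eq:first}) becomes $u+u'=1/(h(1-h))$.
By (\ref{eq:cubic}), $u$ and $u'$ are distinct roots of the polynomial $z^3-(k+1)z^2-y$.
Its third root is $y/(uu')=h-1$.
Hence $k+1=u+u'+h-1$, that is, $u+u'=T-h$.
\end{proof}

\begin{example}
For $h=1/2$, we have $k=5/2$, and may take $s=1+\sqrt2$, $s'=1-\sqrt2$.
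Then the two sides of (\ref{eq:a}), (\ref{eq:b}) and (\ref{eq:c}) are equal to $-1$, $(1-\sqrt2)/2$ and $(1+\sqrt2)/2$, respectively.
\end{example}

\section{Longitudes}\label{sec:longitude}

We calculate the eigenvalue of $\rho(\lambda)$ by carrying an eigenvector once around the knot.
Set $X_i=m\rho(x_i)$.
This matrix has eigenvalues $t$ and $1$, so the image of $X_i-I$ is the $t$-eigenspace of $X_i$.
This normalization is the one used in \cite{R}, and for the KCH representations of \cite{C}.
The matrices $X_i$ still satisfy the relations of Lemma \ref{lem:group}.
For $v,w\in\mathbb{R}^2$, write $\langle v,w\rangle=\det(v,w)$.

\begin{lemma}\label{lem:det}
Let $v$ and $w$ be $t$-eigenvectors of $X_1$ and $X_2$, respectively.
Then $\langle v,w\rangle\ne0$, and
\[
\langle X_1w,X_2v\rangle=t(t-1-u)\langle v,w\rangle,\qquad
\langle v,X_3w\rangle=(1+u-t^{-1})\langle v,w\rangle.
\]
The same holds with $X_6,X_7,X_5,u'$ in place of $X_1,X_2,X_3,u$.
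\end{lemma}

\begin{proof}
Since $\rho$ is irreducible and $x_1,x_2$ generate $G(J)$, the vectors $v,w$ form a basis.
With respect to it,
\[
X_1=\begin{pmatrix}t&\alpha\\ 0&1\end{pmatrix},\quad
X_2=\begin{pmatrix}1&0\\ \beta&t\end{pmatrix}.
\]
From $2t+\alpha\beta=\tr(X_1X_2)=(2-r)t$, we have $\alpha\beta=-rt$.
Hence $\langle X_1w,X_2v\rangle=(-rt-1)\langle v,w\rangle$.
The $(2,2)$-entry of $X_3=X_1X_2X_1^{-1}$ is $t-\alpha\beta/t=t+r$.
Substituting $r=u+1-t-t^{-1}$ gives the two formulas.
The argument for $X_6$, $X_7$ and $X_5=X_6X_7X_6^{-1}$ is identical.
\end{proof}

Let $v_1$ be a $t$-eigenvector of $X_1$.
Since $\lambda$ commutes with $x_1$, we have $\rho(\lambda)v_1=Lv_1$ for a real number $L$.

\begin{proposition}\label{prop:longitude}
With $h$ as in Proposition \ref{prop:solution},
\[
L=\frac{ht-1}{t-h}.
\]
In particular, $0<L<1$.
\end{proposition}

\begin{proof}
Define
\begin{gather*}
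v_4=X_2v_1,\quad v_7=X_5^{-1}v_4,\quad v_5=X_6v_7,\\
v_2=X_3^{-1}v_5,\quad v_3=X_1v_2,\quad v_6=X_4^{-1}v_3.
\end{gather*}
By Lemma \ref{lem:group}, each $v_i$ is a $t$-eigenvector of $X_i$, and $X_7v_6=X_1\rho(\lambda)v_1=tLv_1$.
Lemma \ref{lem:det} gives
\begin{align*}
\langle v_3,v_4\rangle&=t(t-1-u)\langle v_1,v_2\rangle, &
\langle v_1,v_5\rangle&=(1+u-t^{-1})\langle v_1,v_2\rangle,\\
tL\langle v_5,v_1\rangle&=t(t-1-u')\langle v_6,v_7\rangle, &
\langle v_6,v_4\rangle&=(1+u'-t^{-1})\langle v_6,v_7\rangle.
\end{align*}
Also $\langle v_3,v_4\rangle=\langle v_6,v_4\rangle$, because $v_3-v_6=(X_4-I)v_6$ is a multiple of $v_4$.
Eliminating the determinants, we obtain
\begin{equation}\label{eq:LF}
L\,F(t^{-1})=-t\,F(t),\quad\text{where } F(z)=(z-1-u)(z-1-u').
\end{equation}

Let $z=t^{\pm1}$. Then $(z-1)^2=(T-2)z$.
By Proposition \ref{prop:solution}, $u+u'=T-h$ and $uu'=(1-h)(T-h)$.
Hence
\begin{align*}
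F(z)&=(T-2)z-(T-h)(z-1)+(1-h)(T-h)\\
&=(2-h)(T-h-z)=(2-h)(z^{-1}-h).
\end{align*}
Since $0<h<1<t$, the formula for $L$ follows from (\ref{eq:LF}).

Finally, $T>h+1/h$ implies $t>1/h$, so $L>0$.
Also $(t-h)-(ht-1)=(t+1)(1-h)>0$, so $L<1$.
\end{proof}

\begin{remark}
If we write $1/h=1+s_0$, then $L=(t-s_0-1)/((1+s_0)t-1)$.
This has the same form as the eigenvalue found in \cite{HT} for twist knots.
\end{remark}

Let $\epsilon=\pm1$.
We say that a knot is \textit{one-sided of sign $\epsilon$\/} if the following holds for every non-abelian representation of its group into $SL_2(\mathbb{R})$:
the images of the meridian and the longitude, with the standard orientations, are hyperbolic, and their eigenvalues $M$ and $L$ on a common eigenvector satisfy
\[
\epsilon\,(M^2-1)(L^2-1)>0.
\]
The inequality says that the slope $-\log|L|/\log|M|$ has sign $-\epsilon$.
It does not depend on the common eigenvector or on the orientation of the knot.
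Taking the mirror image inverts exactly one of the meridian and the longitude, and so it reverses the sign.

\begin{proposition}\label{prop:onesided}
There is a sign $\epsilon$ such that, for every $n\ge1$, the connected sum $J_n$ of $n$ copies of $J$ is one-sided of sign $\epsilon$.
The mirror image $J^*$ of $J$ is one-sided of sign $-\epsilon$.
\end{proposition}

\begin{proof}
For $J$ and $J^*$, this follows from Lemma \ref{lem:sign} and Proposition \ref{prop:longitude}.
The group $G(J_n)$ is the product of $n$ copies of $G(J)$ amalgamated along a meridian, and its longitude is the product of their longitudes.
A non-abelian representation of $G(J_n)$ is non-abelian on at least one copy, so the meridian is hyperbolic.
On the expanding eigenvector of the meridian, the element $\lambda$ of each copy has its eigenvalue in $(0,1)$ if the restriction to that copy is non-abelian, and has eigenvalue $1$ otherwise.
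Hence the product of these eigenvalues lies in $(0,1)$.
\end{proof}

\section{Borromean rings}\label{sec:borromean}

Let $U_a\cup U_b\cup U_c$ be the Borromean rings, the closure of the $3$-braid $(\sigma_2\sigma_1^{-1})^3$.

\begin{lemma}\label{lem:borromean}
The group of the Borromean rings is generated by meridians $a,b,c$ of the three components.
The longitudes corresponding to $a$ and $b$ are
\[
\lambda_a=cb^{-1}c^{-1}b,\qquad \lambda_b=ac^{-1}a^{-1}c.
\]
\end{lemma}

\begin{proof}
Draw the braid as in the proof of Lemma \ref{lem:group}, and orient it downward.
Let $y_i$ be the generator of the over-arc at the $i$-th crossing, with indices modulo $6$.
The Wirtinger relations are $y_{i+2}=y_iy_{i-1}y_i^{-1}$ for odd $i$, and $y_{i+2}=y_i^{-1}y_{i-1}y_i$ for even $i$.
Set $a=y_1$, $b=y_3$ and $c=y_5$.
The relations for odd $i$ give $y_6=a^{-1}ba$, $y_2=b^{-1}cb$ and $y_4=c^{-1}ac$.
The longitudes are $\lambda_a=y_5y_2^{-1}$ and $\lambda_b=y_1y_4^{-1}$.
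\end{proof}

Note that the rotation of the diagram which shifts the indices by two carries the pair $(a,\lambda_a)$ to $(b,\lambda_b)$.
So the two pairs follow the same orientation convention.

The next lemma is the form of the tangent rule that we need.

\begin{lemma}\label{lem:tangent}
Let $\rho$ be a representation of the group of the Borromean rings into $GL_2(\mathbb{R})$ which sends $a,\lambda_a,b,\lambda_b$ to hyperbolic elements of $SL_2(\mathbb{R})$.
Let $M_a,L_a$ be the eigenvalues of $\rho(a),\rho(\lambda_a)$ on a common eigenvector, and define $M_b,L_b$ similarly. Then
\[
\frac{M_a^2-1}{M_a^2+1}\cdot\frac{L_a-1}{L_a+1}=\frac{M_b^2-1}{M_b^2+1}\cdot\frac{L_b-1}{L_b+1}.
\]
In particular, $(M_a^2-1)(L_a^2-1)$ and $(M_b^2-1)(L_b^2-1)$ have the same sign.
\end{lemma}

\begin{proof}
Let $A=\rho(a)$ and $B=\rho(b)$. The number
\[
\kappa=\frac{\tr(AB)-\tr(AB^{-1})}{\tr A\,\tr B}
\]
is symmetric in $A$ and $B$.
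Choose a basis in which $A=\mathrm{diag}(M_a,M_a^{-1})$ and $\rho(\lambda_a)=\mathrm{diag}(L_a,L_a^{-1})$, and write $B=(b_{ij})$.
By Lemma \ref{lem:borromean}, $\lambda_ab^{-1}$ is conjugate to $b^{-1}$.
Hence
\[
L_ab_{22}+L_a^{-1}b_{11}=b_{11}+b_{22}.
\]
Since $L_a\ne1$, we have $b_{11}=L_ab_{22}$. Therefore
\[
\kappa=\frac{(M_a-M_a^{-1})(b_{11}-b_{22})}{(M_a+M_a^{-1})(b_{11}+b_{22})}
=\frac{M_a^2-1}{M_a^2+1}\cdot\frac{L_a-1}{L_a+1}.
\]
As $\lambda_ba^{-1}$ is conjugate to $a^{-1}$, the same calculation applies with $a$ and $b$ exchanged.
The last assertion follows from $(L-1)/(L+1)=(L^2-1)/(L+1)^2$.
\end{proof}

Let $K_a$ and $K_b$ be non-trivial knots.
Remove open tubular neighborhoods of $U_a$ and $U_b$ from $S^3$.
Attach the exterior of $K_a$ so that its meridian is identified with $\lambda_a$ and its longitude with $a$.
Attach the exterior of $K_b$ so that its meridian is identified with $\lambda_b$ and its longitude with $b$.
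Since $U_a\cup U_b$ is a trivial link, this is the satellite construction performed twice, and the resulting manifold is $S^3$ (see \cite{Bd}).
We denote the image of $U_c$ by $B(K_a,K_b)$.

The Borromean rings are hyperbolic, so the two attaching tori are incompressible in the exterior of $B(K_a,K_b)$.
Thus this knot is non-trivial.
It has genus one, because $U_c$ bounds a once-punctured torus disjoint from $U_a\cup U_b$.

\begin{proposition}\label{prop:splice}
Suppose that $K_a$ and $K_b$ are one-sided of opposite signs, and let $K=B(K_a,K_b)$.
Then every representation $\rho:G(K)\to GL_2(\mathbb{R})$ has cyclic image.
\end{proposition}

\begin{proof}
The group $G(K)$ is generated by $c$ and the subgroups $G(K_a)$ and $G(K_b)$.
These two knot groups are normally generated by their meridians $\lambda_a$ and $\lambda_b$, which are commutators in $G(K)$.
Hence $\rho$ maps both of them into $SL_2(\mathbb{R})$.

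Suppose that both restrictions are non-abelian.
Then $a,\lambda_a,b,\lambda_b$ have hyperbolic images.
The expression $(M^2-1)(L^2-1)$ is symmetric in $M$ and $L$, so it is not affected by the exchange of meridians and longitudes in the gluing.
Thus $(M_a^2-1)(L_a^2-1)$ and $(M_b^2-1)(L_b^2-1)$ have opposite signs.
This contradicts Lemma \ref{lem:tangent}.

Hence one of the restrictions is abelian, and kills the longitude.
That is, $\rho(a)=I$ or $\rho(b)=I$.
If $\rho(a)=I$, then $\rho(\lambda_b)=I$ by Lemma \ref{lem:borromean}, so $\rho$ is trivial on $G(K_b)$, which contains $b$.
Likewise, if $\rho(b)=I$, then $\rho(\lambda_a)=I$, so $\rho$ is trivial on $G(K_a)$, which contains $a$.
In either case, $\rho$ is trivial on both subgroups, and its image is generated by $\rho(c)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge 1$, let $K_{1,n}=B(J_n,J^*)$.
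It has genus one, and so it is prime.
By Propositions \ref{prop:onesided} and \ref{prop:splice}, every representation of its group into $GL_2(\mathbb{R})$ has cyclic image.

For $g\ge2$, let $K_{g,n}$ be the $(g,1)$-cable of $K_{1,n}$, with winding number $g$.
This is a prime knot of genus $g$ (\cite{S}).
A representation of $G(K_{g,n})$ into $GL_2(\mathbb{R})$ restricts to an abelian representation of the companion group $G(K_{1,n})$.
Hence it factors through the group obtained by replacing $G(K_{1,n})$ with its abelianization.
This is the group of the $(g,1)$-cable of the trivial knot, which is infinite cyclic.

Since $H^2(G(K);\mathbb{Z}/2)=0$ for any knot $K$, a homomorphism $G(K)\to PGL_2(\mathbb{R})$ lifts to the group of real matrices of determinant $\pm1$.
Thus the conclusion for $PGL_2(\mathbb{R})$ follows.

Finally, the torus decomposition of the exterior of $K_{g,n}$ has exactly $n+2$ hyperbolic pieces, namely the exterior of the Borromean rings and $n+1$ copies of the exterior of $7_7$.
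Hence, for each $g$, the knots $K_{g,n}$ are mutually distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surgery}]
Since $\pi_1(Y)$ is a quotient of $G(K)$, its image in $\widetilde{SL_2(\mathbb{R})}$ is a central extension of a cyclic group, and so is abelian.
Then the image is a quotient of the finite group $H_1(Y;\mathbb{Z})$.
But $\widetilde{SL_2(\mathbb{R})}$ is torsion-free.
\end{proof}

\section{Continued fractions and limits}\label{sec:limits}

We turn to two-bridge knots. Write
\[
[n_1,\dots,n_N]=1/(n_1-1/(n_2-\dots-1/n_N)).
\]
A two-bridge knot is determined by such a fraction modulo $1$.
If the knot is non-trivial, then it has an expansion in which $N\ge2$ and all $n_i$ are even and non-zero (see \cite[Chapter 12]{BZ}).

\begin{lemma}\label{lem:fraction}
A non-trivial two-bridge knot has an expansion $[n_1,\dots,n_N]$ with an index $j$ such that
\begin{itemize}
\item[(1)] $|n_i|\ge2$ for all $i$, and $|n_j|\ge3$;
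\item[(2)] $n_i$ is even whenever $i-j$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the even expansion.
We are done unless all entries are $\pm2$.
In that case, divide the expansion into maximal blocks of equal entries, of lengths $l_1,\dots,l_\nu$.
For $e=\pm1$, we use the identity
\begin{equation}\label{eq:move}
[\dots,a,\underbrace{2e,\dots,2e}_{l},b,\dots]=[\dots,a-e,-e(l+1),b-e,\dots].
\end{equation}
For $e=1$, it holds because the substitution $z\mapsto 2-1/z$ adds $1$ to $1/(z-1)$, and the case $e=-1$ follows by changing all signs.
It remains true modulo $1$ when $a$ or $b$ is absent.

If some block has length one, apply (\ref{eq:move}) to it.
Its entry remains even, its one or two neighbors become $\pm3$, and the other entries are unchanged.
Let $j$ be the index of a neighbor.

Otherwise, apply (\ref{eq:move}) to the first block, whose entries are $2e$, say.
Then apply it to the last $l_2-1$ entries of the second block, to the last $l_3-1$ entries of the third block, and so on.
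The result is
\[
[-e(l_1+1),\,-2e,\,el_2,\,2e,\,-el_3,\,\dots],
\]
in which the entries of even index are $\pm2$ and the others are $\pm(l_1+1),\pm l_2,\dots,\pm l_\nu$.
Take $j=1$.
\end{proof}

Fix such an expansion.
Define polynomials $S_n$ and $C_n$ by
\[
S_n(\zeta+\zeta^{-1})=\frac{\zeta^n-\zeta^{-n}}{\zeta-\zeta^{-1}},\qquad C_n(\zeta+\zeta^{-1})=\zeta^n+\zeta^{-n}.
\]
For $|n|\ge 2$, the roots of $S_n$ are simple, and $C_n=\pm2$ at each of them.
If $n$ is even, then $S_n$ is an odd function and $C_n$ is an even function.

Given $A_0,A_1\in SL_2(\mathbb{C})$, define
\begin{equation}\label{eq:words}
A_{i+1}=A_i^{n_i}A_{i-1}^{-1}\quad(1\le i\le N).
\end{equation}
Set $z_i=\tr A_i$, $A_i^\circ=A_i-\frac{z_i}{2}I$ and $p_i=\tr(A_i^\circ A_{i+1}^\circ)$.
From $A_i^n=\frac12C_n(z_i)I+S_n(z_i)A_i^\circ$ and $(A_i^\circ)^2=(z_i^2/4-1)I$, we obtain
\begin{equation}\label{eq:recursion}
\begin{aligned}
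z_{i+1}&=\tfrac12C_{n_i}(z_i)z_{i-1}-S_{n_i}(z_i)p_{i-1},\\
p_i&=-\tfrac12C_{n_i}(z_i)p_{i-1}+S_{n_i}(z_i)(z_i^2/4-1)z_{i-1}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:limit}
For all small $\delta>0$, there are $A_0,A_1\in SL_2(\mathbb{C})$ with
\[
\tr A_0=\tr A_{N+1}=0,\qquad (\tr A_0A_1)^2=-\delta^{-2},
\]
such that $(\tr A_1)^2$ is real, different from $0$ and $4$, and is a bounded continuous function of $\delta$.
\end{proposition}

\begin{proof}
Put $z_0=z_{N+1}=0$, $p_i=q_i/\eta$ and $q_0=1$, where $\eta$ is a complex parameter.
For $\eta\ne0$, (\ref{eq:recursion}) is equivalent to the system
\begin{equation}\label{eq:system}
\begin{aligned}
S_{n_i}(z_i)q_{i-1}&=\eta\bigl(\tfrac12C_{n_i}(z_i)z_{i-1}-z_{i+1}\bigr),\\
q_i+\tfrac12C_{n_i}(z_i)q_{i-1}&=\eta\,S_{n_i}(z_i)(z_i^2/4-1)z_{i-1}
\end{aligned}
\qquad(1\le i\le N)
\end{equation}
in the unknowns $z_1,q_1,\dots,z_N,q_N$.
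Let $\xi_i=0$ if $i-j$ is odd, and $\xi_i=2\cos(\pi/n_i)$ if $i-j$ is even.
By Lemma \ref{lem:fraction}, $\xi_i$ is a root of $S_{n_i}$, and $\xi_j\ne0$.
Hence (\ref{eq:system}) has a solution at $\eta=0$ with $z_i=\xi_i$ and $q_i=\pm1$.
The Jacobian matrix there is triangular, with the non-zero diagonal entries $S_{n_i}'(\xi_i)q_{i-1}$ and $1$.
By the Implicit Function Theorem, this solution extends uniquely to a holomorphic solution $z_i(\eta),q_i(\eta)$ near $\eta=0$.
Its Taylor coefficients are real.

Change the sign of $\eta$, and the signs of those $z_i$ with $i-j$ odd.
If $i-j$ is even, then neither of the $i$-th equations changes.
If $i-j$ is odd, then $n_i$ is even, so both sides of the first equation change sign, and the second is unchanged.
The initial solution is fixed by this operation.
By uniqueness, $z_1(-\eta)=\pm z_1(\eta)$.
Thus $z_1(\eta)^2$ is a real power series in $\eta^2$, and it is real at $\eta=\delta\sqrt{-1}$.
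It tends to $\xi_1^2<4$ as $\delta\to0$.

Let $\eta\ne0$ be so small that $z_i(\eta)\ne0$ whenever $\xi_i\ne0$.
If $z_{i-1}=z_i=0$ for some $1\le i\le N$, then $\xi_i=0$, so $S_{n_i}(0)=0$, and (\ref{eq:system}) gives $z_{i+1}=0$.
Hence $z_1=0$ would imply $z_j=0$, which is false.
Thus $z_1\ne0$.

Now choose $A_0,A_1$ with $\tr A_0=0$, $\tr A_1=z_1(\eta)$ and $\tr A_0A_1=1/\eta$, where $\eta=\delta\sqrt{-1}$.
Then $p_0=1/\eta$.
Since (\ref{eq:recursion}) determines all the $z_i$ and $p_i$ from $z_0,z_1,p_0$, we have $\tr A_{N+1}=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:twobridge}}

We recall the following standard description of two-bridge knot groups; see \cite{ASWY,LS}.
The once-punctured torus $\Sigma_1$ and the four-punctured sphere $\Sigma_4$ cover an orbifold with group
\[
\Gamma=\langle P,Q,R\mid P^2=Q^2=R^2=1\rangle.
\]
The subgroup $\pi_1(\Sigma_1)$ is free on $RQ$ and $PQ$, which we take to have slopes $\infty$ and $0$.
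A loop around a puncture of $\Sigma_4$ is conjugate in $\Gamma$ to $(RQP)^{\pm1}$.
The simple loop $\alpha_\gamma$ of slope $\gamma$ on $\Sigma_4$ is conjugate in $\Gamma$ to the square of a primitive element of $\pi_1(\Sigma_1)$ of slope $\gamma$.
The group of the two-bridge knot with fraction $\gamma$ is
\[
\pi_1(\Sigma_4)/\langle\!\langle\alpha_\infty,\alpha_\gamma\rangle\!\rangle.
\]
It is generated by two loops $x,y$ around punctures with $xy=\alpha_0$, and each of these is a meridian up to inversion.

\begin{proof}[Proof of Theorem \ref{thm:twobridge}]
Let $\gamma=[n_1,\dots,n_N]$ be as in Lemma \ref{lem:fraction}, and let $A_0,A_1$ be as in Proposition \ref{prop:limit}.
Then
\[
D=2-\tr(A_0A_1A_0^{-1}A_1^{-1})=4-z_1^2+\delta^{-2}
\]
is real and continuous in $\delta$, and tends to $\infty$ as $\delta\to0$.
For small $\delta$, set
\[
Q=\frac{A_0A_1-A_1A_0}{\sqrt D},\quad R=A_0Q^{-1},\quad P=A_1Q^{-1}.
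\]
These matrices have determinant $1$ and trace $0$, so their squares are $-I$.
Thus they define a homomorphism $\Gamma\to PSL_2(\mathbb{C})$.
Moreover,
\[
A_0A_1A_0^{-1}A_1^{-1}=RQ\cdot PQ\cdot QR\cdot QP=-(RQP)^2,
\]
so that $(\tr RQP)^2=D$.

Any two consecutive words in (\ref{eq:words}) form a basis of $\pi_1(\Sigma_1)$.
By abelianizing (\ref{eq:words}), we see that the word $A_{N+1}$ has slope $\pm\gamma$.
The sign depends on a convention, and may be ignored, because the theorem is insensitive to taking the mirror image.
Since $\tr A_0=\tr A_{N+1}=0$, both $\alpha_\infty$ and $\alpha_\gamma$ are killed.
Hence we obtain a homomorphism $G(K)\to PSL_2(\mathbb{C})$.
It has a lift $\rho$ to $SL_2(\mathbb{C})$ with $\tr\rho(x)=\tr\rho(y)=\tau$, where $\tau=\sqrt D>2$.

By Proposition \ref{prop:limit}, the number $\omega=\tr\rho(xy)=\pm(z_1^2-2)$ is real, bounded and different from $2$.
Therefore
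\[
\tr\rho(xyx^{-1}y^{-1})-2=(\omega-2)(\omega+2-\tau^2)\ne0
\]
for small $\delta$, and $\rho$ is irreducible.
An irreducible pair of matrices is determined up to conjugacy by their traces and the trace of their product.
Hence $(\rho(x),\rho(y))$ is conjugate to the pair (\ref{eq:riley}) with $m+m^{-1}=\tau$ and $s=\tau^2-2-\omega$, and these matrices are real.
By the Intermediate Value Theorem, $\tau$ takes all sufficiently large values as $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASWY}
H. Akiyoshi, M. Sakuma, M. Wada and Y. Yamashita,
\textit{Punctured torus groups and $2$-bridge knot groups I},
Lecture Notes in Math. \textbf{1909}, Springer, 2007.

\bibitem{Bd}
R. Budney,
\textit{JSJ-decompositions of knot and link complements in $S^3$},
Enseign. Math. \textbf{52} (2006), 319--359.

\bibitem{Bu}
G. Burde,
\textit{Darstellungen von Knotengruppen},
Math. Ann. \textbf{173} (1967), 24--33.

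\bibitem{BZ}
G. Burde and H. Zieschang,
\textit{Knots}, de Gruyter Stud. Math. \textbf{5}, de Gruyter, 1985.

\bibitem{C}
C. Cornwell,
\textit{KCH representations, augmentations, and $A$-polynomials},
J. Symplectic Geom. \textbf{15} (2017), 983--1017.

\bibitem{CD}
M. Culler and N. Dunfield,
\textit{Orderability and Dehn filling},
Geom. Topol. \textbf{22} (2018), 1405--1457.

\bibitem{dR}
G. de Rham,
\textit{Introduction aux polyn\^omes d'un n{\oe}ud},
Enseign. Math. \textbf{13} (1967), 187--194.

\bibitem{DR}
N. Dunfield and J. Rasmussen,
\textit{A unified Casson--Lin invariant for the real forms of $SL(2)$},
arXiv:2209.03382.

\bibitem{Ga1}
X. Gao,
\textit{Non-$L$-space integral homology $3$-spheres with no nice orderings},
Algebr. Geom. Topol. \textbf{17} (2017), 2511--2522.

\bibitem{Ga2}
X. Gao,
\textit{Orderability of homology spheres obtained by Dehn filling},
Math. Res. Lett. \textbf{29} (2022), 1387--1427.

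\bibitem{Go}
C. McA. Gordon,
\textit{Riley's conjecture on $SL(2,\mathbb{R})$ representations of $2$-bridge knots},
J. Knot Theory Ramifications \textbf{26} (2017), arXiv:1602.02787.

\bibitem{HT}
R. Hakamata and M. Teragaito,
\textit{Left-orderable fundamental group and Dehn surgery on twist knots},
arXiv preprint, December 2012.

\bibitem{HLM}
H. Hilden, M. Lozano and J. Montesinos-Amilibia,
\textit{On the Borromean orbifolds: geometry and arithmetic},
Topology '90, de Gruyter, 1992, 133--167.

\bibitem{KM}
P. Kronheimer and T. Mrowka,
\textit{Dehn surgery, the fundamental group and $SU(2)$},
Math. Res. Lett. \textbf{11} (2004), 741--754.

\bibitem{LS}
D. Lee and M. Sakuma,
\textit{A variation of McShane's identity for $2$-bridge links},
Geom. Topol. \textbf{17} (2013), 2061--2101.

\bibitem{M}
A. Mednykh,
\textit{On hyperbolic and spherical volumes for knot and link cone-manifolds},
Kleinian groups and hyperbolic $3$-manifolds, London Math. Soc. Lecture Note Ser. \textbf{299}, 2003, 145--163.

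\bibitem{O}
T. Ohtsuki,
\textit{Ideal points and incompressible surfaces in two-bridge knot complements},
J. Math. Soc. Japan \textbf{46} (1994), 51--87.

\bibitem{R}
R. Riley,
\textit{Nonabelian representations of $2$-bridge knot groups},
Quart. J. Math. Oxford \textbf{35} (1984), 191--208.

\bibitem{S}
H. Schubert,
\textit{Knoten und Vollringe},
Acta Math. \textbf{90} (1953), 131--286.

\bibitem{W}
Y. Wang,
\textit{Real ideal points, Conway spheres, and left-orderable Dehn fillings},
arXiv:2608.26564.

\bibitem{Z}
R. Zentner,
\textit{Integer homology $3$-spheres admit irreducible representations in $SL(2,\mathbb{C})$},
Duke Math. J. \textbf{167} (2018), 1643--1712.

\end{thebibliography}

\end{document}
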